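\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Questions}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\DD{{\mathbb D}}
\def\O{{\mathcal O}}
\def\K{{\mathcal K}}
\def\cS{{\mathcal S}}
\def\cC{{\mathcal C}}
\def\R{{\mathcal R}}
\def\N{{\mathcal N}}
\def\e{\varepsilon}
\def\mult{\operatorname{mult}}
\def\ord{\operatorname{ord}}

\begin{document}

\title{A Pl\"ucker inequality for curves on general $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singularities of curves in arbitrary multiples of the polarization of a general primitively polarized $K3$ surface $(S,L)$ of genus $p\geqslant 3$. We prove that the normalization map of every integral curve of geometric genus $g$ in $|mL|$ has total ramification at most $2g-2+2m$, independently of $p$. In particular a rational curve in $|mL|$, whose $\delta$--invariant is $m^2(p-1)+1$, has at most $2m-2$ singular branches. The proof rests on the following fact: when an elliptic $K3$ surface with nodal fibers is deformed and the fibration is destroyed, a closed $1$--form defining the fibration survives to all orders near each fiber.
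\end{abstract}

\maketitle

\section{Introduction}

Let $\K_p$ be the moduli stack of pairs $(S,L)$, where $S$ is a complex $K3$ surface and $L$ is an ample, primitive line bundle with $L^2=2p-2$. It is smooth and irreducible of dimension $19$. Curves in $|mL|$ have arithmetic genus $p(m)=m^2(p-1)+1$. The integral ones with $\delta$ nodes and no other singularities form the \emph{Severi variety} $V_{m,\delta}(S)$.

Global questions on $V_{m,\delta}(S)$ lead to its boundary, where the curves need not be nodal and may acquire rational components. For $m>1$ little is known about the singularities that occur there, even for $S$ general. Our aim is to control those which make the normalization map ramify. For an integral curve $\Gamma\subset S$ we set
\[
r(\Gamma)=\sum_{x\in\Gamma}\big(\mult_x(\Gamma)-b_x(\Gamma)\big),
\]
where $b_x(\Gamma)$ is the number of branches of $\Gamma$ at $x$. Thus $r(\Gamma)=0$ if and only if $\Gamma$ is immersed, and each ordinary cusp contributes $1$. We denote by $\mu_x(\Gamma)$ the Milnor number.

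\begin{thm}\label{thm:main}
Let $p\geqslant 3$ and $m\geqslant 1$, and let $(S,L)\in\K_p$ be general. \medskip

\noindent $(A)$ Every integral curve $\Gamma\in|mL|$ of geometric genus $g$ satisfies
\begin{equation}\label{eq:main}
r(\Gamma)\leqslant 2g-2+2m.
\end{equation}
Equivalently,
\begin{equation}\label{eq:plucker}
\sum_{x\in\Gamma}\big(\mu_x(\Gamma)+\mult_x(\Gamma)-1\big)\leqslant \Gamma^2+2m.
\end{equation}

\noindent $(B)$ Every rational curve in $|mL|$ has at most $2m-2$ singular branches, each of multiplicity at most $2m-1$. At its normalization map, the Zariski tangent space to the space of stable maps has dimension at most $2m-2$.
\end{thm}

The statement concerns all curves in $|mL|$, not only general members of families, and the bound \eqref{eq:main} does not involve $p$. The left side of \eqref{eq:plucker} is the correction term in Pl\"ucker's formula for the class of a curve. For a nodal rational curve it equals $\Gamma^2+2$. Hence \eqref{eq:plucker} is sharp for $m=1$, and in general it cannot be improved by more than $2m-2$.

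Inequality \eqref{eq:main} is what the Riemann--Hurwitz formula would give if $S$ had a morphism to $\PP^1$ of degree $m$ on $\Gamma$. There is no such morphism, but there is one on the elliptic $K3$ surfaces of Bryan and Leung \cite{BL}, to which we specialize. Semicontinuity alone is of no use here. The limit of $\Gamma$ may contain fibers with multiplicities as large as $mp$, the fibration is constant on them, and a priori any number of cusps could tend to these components.

We get around this by deforming the differential of the fibration instead of the fibration itself. If the fibration does not deform, the first obstruction is a nowhere vanishing section of a line bundle on $\PP^1$. We show that this forces the existence, near each fiber and to each order, of a multivalued function with constant periods. Its differential is single valued and has no zeros on the surface. Its restriction to the curve vanishes at the cusps, and the zeros of these restrictions can be counted.

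The paper is organized as follows. In \S\ref{S:prelim} we collect some facts on ramification divisors. In \S\ref{S:limits} we introduce the elliptic limits and compute the obstruction. The closed forms are constructed in \S\ref{S:forms}, which is the heart of the paper, and their zeros are counted in \S\ref{S:count}. Theorem \ref{thm:main} is proved in \S\ref{S:proof}, and \S\ref{S:appl} contains applications to cuspidal curves and to branched covers.

The existence of nodal rational curves in every $|mL|$ on a general $K3$ surface is due to Chen \cite{C1}. It is conjectured that all rational curves on a very general $K3$ surface are nodal (see \cite{C1} and \cite[Ch.~13]{Hu}). Chen proved this for $m=1$ in \cite{C2}, using the same specialization as we do and an explicit semistable reduction along the nodal fibers. The case $m=1$, $g=0$ of Theorem \ref{thm:main} is contained in his result, and our Lemma \ref{lem:obstr} is a global form of \cite[Prop.~2.1]{C2}. Formal closed $1$--forms near an elliptic curve in a fixed surface are a familiar tool in Ueda theory, see \cite{Ue,LTT}; here they are formal in the deformation parameter instead.

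For $g\geqslant 1$ the general member of a maximal equigeneric family is immersed, see \cite{DS}, and for $m=1$ and $S$ general it is nodal \cite{C3}. Special members do have cusps, as shown by Galati and Knutsen \cite{GK}. As for upper bounds, a general pencil in $|L|$ gives $r(\Gamma)\leqslant 2g-2+4m(p-1)$. For curves with only nodes and ordinary cusps, Langer's orbifold inequality \cite{La} replaces the last term by one of order $m\sqrt p$. We know of no earlier bound that holds for all $m$ and is independent of $p$.

Theorem \ref{thm:main} is a partial result. For $m>1$ it does not prove the nodality conjecture, and it says nothing about tacnodes or multiple points with smooth branches. Nor does it settle the irreducibility of $V_{m,\delta}(S)$, asked by Ciliberto, Flamini, Galati and Knutsen in \cite[Questions~1.2]{CFGK} and proved by Bruno and Lelli-Chiesa \cite{BLC} for $m=1$ and geometric genus at least $4$. It suggests two intermediate problems.

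\begin{quest}
For $(S,L)\in\K_p$ general, is the number of non--nodal singular points of a rational curve in $|mL|$ bounded in terms of $m$ alone? Is $V_{m,\delta}(S)$ irreducible as soon as $p(m)-\delta$ exceeds a bound depending on $m$ alone?
\end{quest}

\subsection*{Terminology and conventions}
We work over $\CC$. \emph{General} means in a dense Zariski open set, which may depend on $m$, and \emph{very general} means in a countable intersection of such sets. In \S\S\ref{S:limits}--\ref{S:count} we use the analytic topology, and $\DD$ is a disc with coordinate $\e$, which we shrink when necessary. We write $e(X)$ for the topological Euler characteristic of $X$.

\section{Preliminaries}\label{S:prelim}

Let $S$ be a $K3$ surface and let $f:C\to S$ be a non--constant morphism from a smooth, connected, projective curve of genus $g$. The \emph{ramification divisor} $R_f$ is the effective divisor such that the image of $df:f^*\Omega^1_S\to\omega_C$ is $\omega_C(-R_f)$. We set $r(f)=\deg(R_f)$.

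Suppose $f$ is the normalization of an integral curve $\Gamma$. The coefficient of a point in $R_f$ is the multiplicity of the corresponding branch minus one, so $r(f)=r(\Gamma)$. Milnor's formula $\mu_x=2\delta_x-b_x+1$ and adjunction give
\begin{equation}\label{eq:milnor}
\sum_{x\in\Gamma}\big(\mu_x(\Gamma)+\mult_x(\Gamma)-1\big)=\Gamma^2+2-2g+r(\Gamma).
\end{equation}
This shows that \eqref{eq:main} and \eqref{eq:plucker} are equivalent.

The normal sheaf $\N_f=f^*T_S/T_C$ has a torsion subsheaf of length $r(f)$, with quotient $\omega_C(-R_f)$. Hence $\chi(\N_f)=g-1$ and, by Serre duality,
\begin{equation}\label{eq:normal}
h^1(\N_f)=h^0(\O_C(R_f)),\qquad h^0(\N_f)=g-1+h^0(\O_C(R_f)).
\end{equation}
The space $H^0(\N_f)$ is the tangent space at $f$ to the space of stable maps to $S$. For $g=0$ it has dimension $r(f)$.

\section{Elliptic limits of $K3$ surfaces}\label{S:limits}

\begin{definition}\label{def:limit}
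An {\rm elliptic limit} is a smooth, proper family $\cS\to\DD$ of $K3$ surfaces, together with an elliptic fibration $\pi:S_0\to\PP^1$ on its central fiber, all of whose singular fibers are irreducible and nodal.
\end{definition}

We make no assumption on the direction of the deformation, nor on the order to which it preserves $\pi$. In particular the notion is stable under base change.

Fix an elliptic limit. For $n\geqslant 1$ we consider the sheaves on $S_0$
\[
\O_n=\O_{\cS}/\e^n\O_{\cS},\qquad \Omega_n=\Omega^1_{\cS/\DD}/\e^n\Omega^1_{\cS/\DD},
\]
and the complex space $\cS_n=(S_0,\O_n)$. Thus $\O_1=\O_{S_0}$. By flatness, for $0<k<n$ there are exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow\O_{n-k}\xrightarrow{\ \e^k\ }\O_n\longrightarrow\O_k\longrightarrow 0.
\end{equation}

Recall that $\pi_*\O_1=\O_{\PP^1}$ and $R^1\pi_*\O_1\simeq\O_{\PP^1}(-2)$, and that the fiber of the latter at $b\in\PP^1$ is $H^1(F_b,\O_{F_b})$, where $F_b=\pi^{-1}(b)$ (see \cite[Ch.~11]{Hu}). Let $D\subset\PP^1$ be an open disc and $U=\pi^{-1}(D)$. Since $D$ is Stein, the Leray spectral sequence gives
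\begin{equation}\label{eq:leray}
\begin{gathered}
H^0(U,\O_1)=\O(D),\qquad H^1(U,\O_1)=H^0(D,R^1\pi_*\O_1),\\
H^2(U,\O_1)=0.
\end{gathered}
\end{equation}

The next lemma is the only place where we use the assumption on the singular fibers.

\begin{lemma}\label{lem:class}
Every $b\in\PP^1$ lies in a disc $D$ for which there is a class $c\in H^1(U,\CC)$ whose image $\bar c\in H^0(D,R^1\pi_*\O_1)$ vanishes nowhere.
\end{lemma}

\begin{proof}
The map $H^1(F_b,\CC)\to H^1(F_b,\O_{F_b})\simeq\CC$ is surjective. For $F_b$ smooth this is Hodge theory. If $F_b$ has a node $x$ and $\nu:\PP^1\to F_b$ is the normalization, then $\nu_*\CC/\CC$ and $\nu_*\O_{\PP^1}/\O_{F_b}$ are the same skyscraper sheaf at $x$, and its sections map isomorphically onto both cohomology groups.

Choose a class in $H^1(F_b,\CC)$ with non--zero image. As $\pi$ is proper, it extends to a class $c\in H^1(U,\CC)$ if $D$ is small. Then $\bar c(b)\neq 0$, and it remains to shrink $D$.
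\end{proof}

We now try to extend $\pi_1=\pi$ step by step to morphisms $\pi_n:\cS_n\to\PP^1$. Either the process never stops, or we reach a morphism $\pi_k$, with $k\geqslant 1$, which does not extend to $\cS_{k+1}$.

\begin{lemma}\label{lem:obstr}
Assume $\pi_k$ does not extend to $\cS_{k+1}$. Let $D\subset\PP^1$ be a disc with coordinate $t$, let $U=\pi^{-1}(D)$, and let
\[
\partial:H^0(U,\O_k)\longrightarrow H^1(U,\O_1)=H^0(D,R^1\pi_*\O_1)
\]
be the connecting map of \eqref{eq:ses} for $n=k+1$. There is a nowhere vanishing section $o_t$ of $R^1\pi_*\O_1$ on $D$ such that
\begin{equation}\label{eq:der}
\partial(h)=\frac{dh_0}{dt}\,o_t\qquad\text{for all } h\in H^0(U,\O_k),
\end{equation}
where $h_0\in\O(D)$ is the reduction of $h$ modulo $\e$. In particular, $\partial$ is surjective.
\end{lemma}

\begin{proof}
Since $\PP^1$ is smooth, $\pi_k$ has extensions $\pi^{(i)}$ to $\cS_{k+1}$ over the members of an open cover of $S_0$. On overlaps
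\[
(\pi^{(j)})^*-(\pi^{(i)})^*=\e^k\xi_{ij},
\]
where the $\xi_{ij}$ are derivations, forming a cocycle with values in $\pi^*T_{\PP^1}$. Its class $o\in H^1(S_0,\pi^*T_{\PP^1})$ is non--zero, since otherwise the $\pi^{(i)}$ could be corrected so as to glue. As $H^1(\PP^1,T_{\PP^1})=0$, we have
\[
H^1(S_0,\pi^*T_{\PP^1})=H^0(\PP^1,T_{\PP^1}\otimes R^1\pi_*\O_1)\simeq H^0(\PP^1,\O_{\PP^1}).
\]
Thus $o$ is a non--zero section of a trivial line bundle on $\PP^1$, so it vanishes nowhere. Set $o_t=\langle dt,o\rangle$.

For $u\in\O(D)$, the functions $(\pi^{(i)})^*u$ are local lifts of $\pi_k^*u$. Hence
\[
\partial(\pi_k^*u)=\langle du,o\rangle=\frac{du}{dt}\,o_t.
\]
By \eqref{eq:ses}, \eqref{eq:leray} and induction, every $h\in H^0(U,\O_k)$ has the form $\sum_{j<k}\e^j\pi_k^*h_j$ with $h_j\in\O(D)$. The map $\partial$ is $\CC[\e]$--linear and $\e$ acts as zero on its target, which proves \eqref{eq:der}. Surjectivity follows because every holomorphic function on $D$ has a primitive.
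\end{proof}

\section{Closed forms near a fiber}\label{S:forms}

\begin{thm}\label{thm:forms}
Consider an elliptic limit and a point $b\in\PP^1$. There are a disc $D\ni b$ and a nowhere vanishing holomorphic $1$--form $\beta$ on $D$ with the following property. For every $n\geqslant 1$, the form $\pi^*\beta$ on $U=\pi^{-1}(D)$ is the reduction modulo $\e$ of a closed form $\alpha_n\in H^0(U,\Omega_n)$.
\end{thm}

It will be essential that $D$ and $\beta$ do not depend on $n$. We need no compatibility between the $\alpha_n$, and no convergence.

\begin{proof}
Take $D$ and $c$ as in Lemma \ref{lem:class}, and a coordinate $t$ on $D$. Throughout, $d$ is the differential relative to $\DD$. If $\pi$ extends to every $\cS_n$, take $\beta=dt$ and $\alpha_n=d(\pi_n^*t)$.

Otherwise let $k$ and $o_t$ be as in Lemma \ref{lem:obstr}. The sections $\bar c$ and $o_t$ both generate $R^1\pi_*\O_1$ on $D$, so
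\[
\beta=\frac{\bar c}{o_t}\,dt
\]
is a nowhere vanishing holomorphic $1$--form. It suffices to construct $\alpha_n$ for $n>k$. Set $P=H^1(U,\O_{n-k})$ and let
\[
\partial_n:H^0(U,\O_k)\longrightarrow P
\]
be the connecting map of \eqref{eq:ses}. It is $\CC[\e]$--linear, and its composition with the reduction $P\to H^1(U,\O_1)$ is $\partial$.\medskip

\noindent{\bf Step 1: The map $\partial_n$ is surjective.}
We claim that the kernel of $P\to H^1(U,\O_1)$ is $\e P$. This is clear if $n-k=1$. If $n-k>1$, the kernel is the image of the map $H^1(U,\O_{n-k-1})\to P$ induced by multiplication by $\e$. The reduction $P\to H^1(U,\O_{n-k-1})$ is onto, because $H^2(U,\O_1)=0$. The composition of these two maps is multiplication by $\e$ on $P$, and the claim follows.

By Lemma \ref{lem:obstr} the map $\partial$ is surjective, so $P=\operatorname{Im}(\partial_n)+\e P$. Since $\e$ is nilpotent on $P$, we get $P=\operatorname{Im}(\partial_n)$.\medskip

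\noindent{\bf Step 2: The form.}
By Step 1 there is $h\in H^0(U,\O_k)$ such that $\partial_n(h)$ is the image of $c$ under the map induced by $\CC\subset\O_{n-k}$. Represent $c$ by a cocycle $(c_{ij})$ of locally constant functions. After refining the cover and correcting by a coboundary, we find local lifts $h^{(i)}$ of $h$ to $\O_n$ with
\[
h^{(j)}-h^{(i)}=\e^kc_{ij}.
\]
The right side has zero relative differential. Hence the forms $dh^{(i)}$ glue to a closed form $\alpha_n\in H^0(U,\Omega_n)$, whose reduction modulo $\e$ is $\pi^*dh_0$. Finally, \eqref{eq:der} gives $\bar c=\partial(h)=(dh_0/dt)\,o_t$, that is, $dh_0=\beta$.
\end{proof}

\begin{remark}
The picture to keep in mind is the quotient of $\CC^*\times\CC$ by $(z,t)\mapsto(\lambda z,t+\e)$, with $0<|\lambda|<1$. For $\e=0$ the function $t$ is an elliptic fibration. For $\e\neq0$ it does not descend to the quotient, but $dt$ does.
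\end{remark}

\section{Limits of ramification divisors}\label{S:count}

We now prove a local statement, in which no polarization appears.

\begin{prop}\label{prop:count}
Let $(\cS\to\DD,\pi)$ be an elliptic limit. Let $\cC\to\DD$ be a proper family of connected curves of genus $g$, smooth over $\DD-\{0\}$. Assume that $\cC$ is a smooth surface and that the central fiber $C_0$ is reduced with simple normal crossings. Let $f:\cC\to\cS$ be a morphism over $\DD$ such that
\[
q=\pi\circ f_0:C_0\longrightarrow\PP^1
\]
has total degree $m>0$. Then $r(f_\e)\leqslant 2g-2+2m$ for all small $\e\neq0$.
\end{prop}

\begin{proof}
Call a component of $C_0$ \emph{horizontal} if $q$ is non--constant on it, and \emph{vertical} otherwise. Since $m>0$, there is a horizontal component.

The map $df:f^*\Omega^1_{\cS/\DD}\to\omega_{\cC/\DD}$ is a non--zero section of a rank two bundle on $\cC$. Let $\R$ be the sum, with multiplicities, of the components of its divisor of zeros which do not lie in $C_0$. After shrinking $\DD$, the divisor $\R$ cuts out $R_{f_\e}$ on $C_\e$ for all $\e\neq0$. Then $df$ factors through a map
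\[
\rho:f^*\Omega^1_{\cS/\DD}\longrightarrow M:=\omega_{\cC/\DD}(-\R),
\]
and $M\cdot C_0=2g-2-r(f_\e)$.

We will find a divisor $A$, supported on the vertical components, such that
\begin{equation}\label{eq:goal}
(M-A)\cdot E+2\deg(q_{|E})\geqslant0\qquad\text{for every component $E$ of $C_0$.}
\end{equation}
Since $A\cdot C_0=0$, the sum of these inequalities is $M\cdot C_0+2m\geqslant0$, which is the assertion.\medskip

\noindent{\bf Step 1: Horizontal components.}
For $H$ horizontal, the composition
\[
(q_{|H})^*\Omega^1_{\PP^1}\longrightarrow (f_0^*\Omega^1_{S_0})_{|H}\xrightarrow{\ \rho\ }M_{|H}
\]
is a section $s_H$ of a line bundle of degree $M\cdot H+2\deg(q_{|H})$. At a general point of $H$ it is the differential of $q_{|H}$, so $s_H\neq0$.\medskip

\noindent{\bf Step 2: Vertical components.}
Let $Z$ be a connected component of the union of the vertical components. Then $q(Z)$ is a point $b$. Take $D$, $\beta$ and $\alpha_n$ as in Theorem \ref{thm:forms} for this point. Then
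\[
\sigma_n=\rho(f^*\alpha_n)
\]
is a section of $M/\e^nM$ on the neighbourhood $q^{-1}(D)$ of $Z$ in $C_0$.

Near a point of a component $E\subset Z$, lift $\sigma_n$ to a section $\tilde\sigma$ of $M$ and set
\[
a_E=\min\{n,\ord_E(\tilde\sigma)\}.
\]
This integer does not depend on the lift. It is locally constant along $E$, hence constant. Put $A_Z=\sum_{E\subset Z}a_EE$. All local lifts $\tilde\sigma$ are sections of $M(-A_Z)$, which has two consequences.

First, let $x$ be a point where $E\subset Z$ meets a horizontal component $H$. Near $x$, the restriction of $\tilde\sigma$ to $H$ is $s_H$ applied to the local generator $q^*\beta$ of $q^*\Omega^1_{\PP^1}$. Therefore
\begin{equation}\label{eq:hor}
a_E\leqslant\ord_x(s_H).
\end{equation}

Second, assume $a_E<n$. Two local lifts differ by a section of $M(-nC_0)$, and $nC_0\geqslant A_Z+E$. Hence the lifts restrict to a well--defined section of $M(-A_Z)_{|E}$, which is non--zero by the definition of $a_E$. Thus
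\begin{equation}\label{eq:ver}
a_E<n\quad\Longrightarrow\quad (M-A_Z)\cdot E\geqslant0.
\end{equation}
\smallskip

\noindent{\bf Step 3: The choice of $n$.}
We claim that $a_E<n$ for all $E\subset Z$ if $n$ is large.

Since $C_0$ is connected and has a horizontal component, some $E_0\subset Z$ meets a horizontal component. By \eqref{eq:hor}, $a_{E_0}$ is bounded independently of $n$. Suppose $a_E$ is so bounded, and let $E'\subset Z$ be another component meeting $E$. For large $n$ we have $a_E<n$, so \eqref{eq:ver} gives
\[
a_{E'}\leqslant\sum_{E''\subset Z,\ E''\neq E}a_{E''}\,(E''\cdot E)\leqslant M\cdot E-a_EE^2.
\]
Hence $a_{E'}$ is bounded as well. As $Z$ is connected, the claim follows.

Fix $n$ large enough for every $Z$ and set $A=\sum_ZA_Z$. Distinct $Z$ are disjoint, so \eqref{eq:ver} gives \eqref{eq:goal} for the vertical components. For $H$ horizontal, \eqref{eq:hor} gives
\[
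A\cdot H\leqslant\deg\big(\operatorname{div}(s_H)\big)=M\cdot H+2\deg(q_{|H}),
\]
which is \eqref{eq:goal} for $H$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{S:proof}

Let $\pi:S_0\to\PP^1$ be an elliptic $K3$ surface with a section $\Sigma$ and $24$ irreducible nodal fibers, for instance a general Weierstrass fibration. Let $F$ be a fiber and set
\[
L_0=\O_{S_0}(\Sigma+pF).
\]
Then $L_0^2=2p-2$, $L_0\cdot F=1$ and $L_0\cdot\Sigma=p-2>0$. Any other irreducible curve meets $F$ positively and $\Sigma$ non--negatively. Hence $L_0$ is ample and primitive, and $(S_0,L_0)\in\K_p$.

Choose an irreducible variety $T$, \'etale over $\K_p$, with a point $0\in T$ mapping to $(S_0,L_0)$. It carries a smooth projective family of polarized $K3$ surfaces, and it dominates $\K_p$ because $\K_p$ is irreducible.

Fix $g$ with $0\leqslant g\leqslant p(m)$. Consider the maps $f$ from smooth curves of genus $g$ to the surfaces of this family which are birational onto a curve in $|mL|$ and satisfy $r(f)>2g-2+2m$. They form a constructible subset of the relative space of stable maps. Its image $T_g\subset T$ is therefore constructible. We claim that $0\notin\overline{T_g}$.

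Suppose not. Then there are a smooth pointed curve $(B,0)$, a morphism $(B,0)\to(T,0)$, and a family of such maps over $B-\{0\}$. By the properness of the space of stable maps \cite{FP}, after a finite base change this family extends over $0$. After a further base change and the resolution of the singularities of the total space, we may assume that the total space is smooth and that the central fiber is reduced with simple normal crossings.

Restricting to a disc around $0$, we obtain an elliptic limit and a morphism $f:\cC\to\cS$ as in Proposition \ref{prop:count}. The cycle $(f_0)_*[C_0]$ has class $mL_0$, so $q$ has degree $mL_0\cdot F=m$. The proposition gives $r(f_\e)\leqslant 2g-2+2m$ for small $\e\neq0$, a contradiction. This proves the claim.

Hence \eqref{eq:main} holds on the non--empty open set $T-\bigcup_g\overline{T_g}$. Together with \eqref{eq:milnor}, this proves $(A)$.

For $g=0$ we get $r(\Gamma)\leqslant 2m-2$. A branch of multiplicity $a$ contributes $a-1$ to $r(\Gamma)$, and $h^0(\N_f)=r(\Gamma)$ by \eqref{eq:normal}. This proves $(B)$. \qed

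\begin{remark}
The proof shows more: Theorem \ref{thm:main} holds on a Zariski open subset of $\K_p$ containing every pair $(S_0,L_0)$ as above. Proposition \ref{prop:count} applies in the same way to any family of lattice polarized $K3$ surfaces containing $S_0$, with $m$ replaced by the degree of the class on $F$, provided this degree is positive.
\end{remark}

\section{Applications}\label{S:appl}

\begin{cor}\label{cor:cusps}
Let $(S,L)$ be as in Theorem \ref{thm:main}. Let $\Gamma\in|mL|$ be an integral curve of geometric genus $g$, with normalization map $f$.

\noindent {\rm (i)} If the singularities of $\Gamma$ are $\delta$ nodes and $\kappa$ ordinary cusps, then
\[
2\delta+3\kappa\leqslant m^2L^2+2m.
\]

\noindent {\rm (ii)} Every branch of $\Gamma$ has multiplicity at most $2g+2m-1$.

\noindent {\rm (iii)} One has $h^1(\N_f)\leqslant g+2m-1$ and $h^0(\N_f)\leqslant 2g+2m-2$.
\end{cor}

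\begin{proof}
Part (i) is \eqref{eq:plucker}, and (ii) follows from \eqref{eq:main}. By \eqref{eq:main}, $R_f$ is contained in an effective divisor of degree $2g-2+2m$. Such a divisor is non--special, so $h^0(\O_C(R_f))\leqslant g+2m-1$. Now (iii) follows from \eqref{eq:normal}.
\end{proof}

Thus, for fixed $g$ and $m$, the embedding dimension of the space of stable maps at the normalization of an integral curve stays bounded as $p\to\infty$.

\begin{cor}\label{cor:maps}
Let $(S,L)\in\K_p$ be very general, with $p\geqslant3$. Let $f:C\to S$ be a non--constant morphism from a smooth, connected, projective curve of genus $g$, with $f_*[C]$ of class $mL$. Then $r(f)\leqslant 2g-2+2m$.
\end{cor}

\begin{proof}
Write $f=f'\circ h$, where $f':C'\to S$ is the normalization of the image and $h$ has degree $d$. Let $g'$ be the genus of $C'$. Then $R_f=R_h+h^*R_{f'}$, where $R_h$ is the ramification divisor of $h$. By the Riemann--Hurwitz formula and Theorem \ref{thm:main},
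\[
r(f)\leqslant 2g-2-d(2g'-2)+d\Big(2g'-2+\frac{2m}{d}\Big)=2g-2+2m.\qedhere
\]
\end{proof}

We end with branched covers. Say that a finite morphism $\varphi:Y\to S$ of smooth projective surfaces has \emph{ordinary ramification} if, at each critical point, it is given in local coordinates by $(u,v)\mapsto(u,v^2)$ or by $(u,v)\mapsto(u,v^3+uv)$. The critical curve $R$ is then smooth.

\begin{cor}\label{cor:covers}
Let $(S,L)\in\K_p$ be very general, with $p\geqslant3$. Let $\varphi:Y\to S$ be a cover of degree $n$ with ordinary ramification, and let $mL$ be the class of $\varphi_*[R]$. Then
\[
e(Y)\geqslant 24n-2m.
\]
\end{cor}

\begin{proof}
Let $\kappa$ be the number of critical points of the second type. The local degree of $\varphi$ is $3$ at these points, $2$ on the rest of $R$, and $1$ off $R$. Integrating it with respect to the Euler characteristic gives
\[
e(Y)+e(R)+\kappa=n\,e(S)=24n.
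\]
The restriction of $\varphi$ to $R$ ramifies exactly at the $\kappa$ points of the second type, and simply there. Since $L$ generates the Picard group of $S$, Corollary \ref{cor:maps} applies to each component of $R$. Summing over the components, we get $\kappa\leqslant -e(R)+2m$, and the assertion follows.
\end{proof}

\end{document}
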